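\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\nc{\mathcal N}
\def\oc{\mathcal O}
\def\ep{\varepsilon}

\begin{document}

\title[Dissipative eigenvalues in elasticity]{Weyl formulas for the dissipative eigenvalues of linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the generator of elastic waves in an anisotropic, inhomogeneous medium, inside or outside a smooth bounded domain of $\R^d$, with the dissipative boundary condition $Tu+\gamma(x)\pa_tu=0$. If the matrix $\gamma$ exceeds an explicit threshold, we prove that all eigenvalues of $G$ outside a vertical strip are real and semisimple, and that they satisfy a Weyl formula with the optimal remainder $\oc(r^{d-2})$. For other dampings we count the eigenvalues in sectors. We also show that for an isotropic medium with $c_p\neq 2c_s$ the absorbing condition of Lysmer and Kuhlemeyer produces infinitely many real eigenvalues for every obstacle.
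\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded or an exterior domain with compact $C^\infty$ boundary $\Gamma$. Let $\nu$ be the unit normal pointing out of $\Omega$, and set $n=d-1$. The density $\rho>0$ and the real stiffness tensor $c_{ijkl}=c_{jikl}=c_{klij}$ are smooth in $\overline\Omega$ and constant for large $|x|$. The tensor is positive definite on symmetric matrices. With summation over repeated indices, put
$$(Lu)_i=-\pa_j(c_{ijkl}\pa_lu_k),\qquad (Tu)_i=\nu_jc_{ijkl}\pa_lu_k\big|_\Gamma,\qquad A(x,\zeta)_{ik}=c_{ijkl}(x)\zeta_j\zeta_l .$$
We study the problem
\begin{equation}\label{1.1}
\begin{cases}
\rho\,\pa_t^2u+Lu=0&\text{in }\R^+\times\Omega,\\
Tu+\gamma(x)\pa_tu=0&\text{on }\R^+\times\Gamma,
\end{cases}
\end{equation}
where $\gamma(x)\ge0$ is a smooth real symmetric matrix. Its generator is $G(u,v)=(v,-\rho^{-1}Lu)$ in $H^1(\Omega;\C^d)\times L^2(\Omega;\C^d)$, with domain given by $v\in H^1$, $Lu\in L^2$ and $Tu+\gamma v=0$.

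An eigenvalue $\lambda$ of $G$ with $\re\lambda<0$ gives a wave whose total energy decays exponentially. For exterior domains such waves obstruct the completeness of the wave operators; see \cite{LP}, and \cite{CPR} for symmetric systems. Two questions arise: are there infinitely many of these eigenvalues, and how are they distributed?

For the scalar wave equation their location was studied by Majda \cite{M} and Petkov \cite{P1}, and a Weyl formula for $\gamma>1$ was proved in \cite{P2}. The recent paper \cite{P4} concerns their absence for strictly convex obstacles. For Maxwell's equations in vacuum, a Weyl formula was obtained by Colombini and Petkov \cite{CP} for the ball and by Petkov \cite{P3} for arbitrary obstacles. In these Weyl formulas there is a single speed of propagation, and the counting reduces to the explicit scalar symbol $\sqrt{1+|\xi|^2}-\gamma_0(x)$. In elasticity several speeds are coupled at the boundary. The boundary symbol is a matrix whose eigenvalues may cross, and its determinant may have non-real zeros. We know of no published Weyl formula for \eqref{1.1}.

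To state the results, write $A_\nu(x)=A(x,\nu(x))$. Let $c(x)>0$ be the slowest speed at $x$, that is, the largest number such that $A(x,\zeta)\ge\rho(x)c(x)^2|\zeta|^2$ for all $\zeta\in\R^d$. Put $c_0=\min_{\overline\Omega}c(x)$.

Given $(x,\xi)\in T^*\Gamma$, $\re s>0$ and $f\in\C^d$, freeze the coefficients at $x$ and identify $\xi$ with a tangent vector. In the half-space $t=-\la y,\nu(x)\ra>0$, the equation $(L+s^2\rho)u=0$ has a unique solution $e^{i\la\xi,y\ra}U(t)$ with $U\in H^1(\R^+)$ and $U(0)=f$. We denote its traction at $y=0$ by $Z(x,\xi,s)f$. Thus $Z$ is the surface impedance matrix. It is Hermitian for real $s$, and
$$Z(x,0,s)=sZ_0(x),\qquad Z_0=(\rho A_\nu)^{1/2}.$$
Let $\kappa(B)$ be the number of negative eigenvalues of a self-adjoint matrix or operator $B$, and set
$$W=(2\pi)^{-n}\int_{T^*\Gamma}\kappa\bigl(Z(x,\xi,1)-\gamma(x)\bigr)\,dx\,d\xi .$$
The eigenvalues of $G$ are always counted with their algebraic multiplicities. Our main result is the following

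\begin{thm}\label{t1}
Assume that $c_0\gamma(x)>5A_\nu(x)$ for all $x\in\Gamma$. Then $W>0$, and there is $C_0>0$ such that every eigenvalue of $G$ in the half-plane $\re\lambda\le-C_0$ is real and semisimple. Moreover, as $r\to\infty$,
\begin{equation}\label{1.2}
\sharp\{\lambda_j:\ \re\lambda_j\le-C_0,\ |\lambda_j|\le r\}=Wr^{d-1}+\oc(r^{d-2}).
\end{equation}
\end{thm}

There is no condition on the geometry of $\Gamma$ or on the multiplicities of the speeds. The order of the remainder cannot be improved, as we show in Section 4.

For general $\gamma$ we count in sectors. We call $s$, with $\re s>0$, a \emph{root} at $(x,\xi)$ if
$$\det\bigl(Z(x,\xi,s)-s\gamma(x)\bigr)=0 .$$
Let $\Sigma$ be the set of all roots for $(x,\xi)\in T^*\Gamma$. It is a cone, closed in $\{\re s>0\}$. A sector $S=\{\phi_1<\arg s<\phi_2\}$ with $|\phi_j|<\pi/2$ is \emph{admissible} if its two sides do not meet $\Sigma$. Let $s_j(x,\xi)$ be the roots in $S$, repeated according to multiplicity, and put
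$$W_S=(2\pi)^{-n}\int_{T^*\Gamma}\sum_{|s_j|\le1}1\;dx\,d\xi,\qquad
M_S=(2\pi)^{-n}\int_{T^*\Gamma}\sum_{|s_j|\le1}e^{-in\arg s_j}\,dx\,d\xi .$$
Let $N_S(r)$ be the number of eigenvalues with $-\lambda_j\in S$ and $1\le|\lambda_j|\le r$.

\begin{thm}\label{t2}
Let $S$ be admissible. Then $N_S(r)=\oc(r^{d-1})$, and the following hold.

\noindent{\rm(i)} If $\Sigma\cap S$ has zero area, then $N_S(r)=W_Sr^{d-1}+o(r^{d-1})$.

\noindent{\rm(ii)} If $M_S\ne0$, then $\liminf_{r\to\infty}r^{1-d}N_S(r)>0$. This applies whenever $S$ contains a root and $\phi_2-\phi_1\le\pi/n$.
\end{thm}

For an isotropic medium with speeds $c_s<c_p$, part (i) gives an explicit formula.

\begin{cor}\label{c1}
Suppose that on $\Gamma$ the medium is isotropic with constant $\rho,c_s,c_p$, and that $\gamma=\gamma_\nu\,\nu\otimes\nu+\gamma_\tau(I-\nu\otimes\nu)$ with constants $\gamma_\nu\ne\rho c_p$, $\gamma_\tau\ne\rho c_s$. For $\re z>0$ put
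$$a=\sqrt{1+z^2/c_p^2},\qquad b=\sqrt{1+z^2/c_s^2},\qquad w=\frac{\rho z^2}{ab-1},$$
$$F(z)=(\rho c_s^2b-\gamma_\tau z)^{d-2}\Bigl[(aw-\gamma_\tau z)(bw-\gamma_\nu z)-(w-2\rho c_s^2)^2\Bigr].$$
If $F$ does not vanish on the sides of $S$, then
$$N_S(r)=\frac{\omega_n|\Gamma|}{(2\pi)^n}\Bigl(\sum_{z\in S,\ F(z)=0}|z|^{-n}\Bigr)r^{n}+o(r^{n}).$$
Here $\omega_n$ is the volume of the unit ball of $\R^n$, and the zeros are repeated according to multiplicity.
\end{cor}

The last result needs no further hypothesis on $\gamma$.

\begin{thm}\label{t3}
The number of eigenvalues of $G$ in $[-r,-1]$ is at least $Wr^{d-1}-o(r^{d-1})$. We have $W>0$ if, at one point of $\Gamma$, the medium is isotropic and
\begin{equation}\label{1.3}
\gamma>\theta Z_0,\qquad \theta=1-\frac{2c_s(c_p-2c_s)^2}{c_p(c_p+c_s)^2}.
\end{equation}
\end{thm}

If $c_p\ne2c_s$, then \eqref{1.3} covers the absorbing condition $\gamma=Z_0$ of Lysmer and Kuhlemeyer \cite{LK}, and also some dampings $\gamma<Z_0$. This differs from the scalar case. There $Z=\sqrt{1+|\xi|^2}\ge Z_0=1$, so $W=0$ whenever $\gamma\le Z_0$.

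We do not claim that the constant $5$ in Theorem \ref{t1} is optimal. When the roots fill an open set we obtain bounds but no asymptotic formula. For $\gamma=Z_0$ we obtain only the lower bound.

The proofs start from a reduction to an operator $C(s)$ on $\Gamma$, which is self-adjoint for real $s$. The method of counting the zeros of such a family through the monotonicity of its eigenvalues is due to Sj\"ostrand and Vodev \cite{SV}; it was applied to dissipative problems in \cite{P2}, \cite{P3}. In those works the monotonicity is computed from an explicit symbol. Here it comes from one estimate for the Poisson operator (Proposition \ref{p4}), which is uniform in $\im s$. The same estimate excludes the non-real eigenvalues, so no parametrix is needed in the hyperbolic and glancing regions. Its proof is a quantitative, stationary form of the multiplier and duality argument of \cite{LLT}. For Theorem \ref{t2} we use relative determinants as in \cite{HS}. The condition $M_S\ne0$ is modelled on a condition of Agranovich and Markus \cite{AM} for elliptic operators.

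In Section 2 we reduce the problem to $\Gamma$. In Section 3 we describe the symbol of $C(s)$ and examine the isotropic case. Theorems \ref{t1} and \ref{t3} are proved in Section 4, and Theorem \ref{t2} and its corollary in Section 5.

\section{Trace formula for the elastic system}

Throughout, $\lambda=-s$ and $\re s>0$. Introduce the quadratic forms
$$e[u]=\int_\Omega c_{ijkl}\pa_lu_k\overline{\pa_ju_i}\,dx,\qquad m[u]=\int_\Omega\rho|u|^2dx,\qquad g[f]=\int_\Gamma\la\gamma f,f\ra\,dS .$$
By Korn's inequality, $e+m$ is equivalent to the square of the $H^1$ norm. Furthermore,
\begin{equation}\label{2.1}
\re\bigl(\bar s\,(e[u]+s^2m[u])\bigr)=\re s\,\bigl(e[u]+|s|^2m[u]\bigr).
\end{equation}
Hence the Dirichlet and the traction problems for $L+s^2\rho$ are uniquely solvable in $H^1(\Omega)$. Let $u=K(s)f$ be the solution of $(L+s^2\rho)u=0$, $u|_\Gamma=f$, and define
$$\nc(s)=TK(s),\qquad C(s)=\nc(s)-s\gamma .$$
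The operator $\nc(s):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is holomorphic and invertible. Therefore $C(s)$ is a holomorphic Fredholm family of index zero. Green's formula gives
\begin{equation}\label{2.2}
(C(s)f,f)=e[u]+s^2m[u]-s\,g[f],\qquad u=K(s)f .
\end{equation}
We use the multiplicity of a zero of a Fredholm family in the sense of \cite{GS}. It is the total length of a canonical system of Jordan chains, and it is unchanged by multiplication with invertible holomorphic families.

\begin{prop}\label{p2}
The number $-s$ is an eigenvalue of $G$ if and only if $C(s)$ has a non-trivial kernel. The geometric and the algebraic multiplicities are the same for $G$ and for $C$. In particular, let $\delta\subset\{\re s>0\}$ be a positively oriented simple closed curve on which $C$ is invertible. Then the number of eigenvalues with $-\lambda_j$ inside $\delta$ is
$$\tr\frac1{2\pi i}\int_\delta C(s)^{-1}C'(s)\,ds .$$
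\end{prop}

\begin{proof}
Let $P(\lambda):H^1(\Omega)\to H^1(\Omega)^*$ be given by the form $e+\lambda^2m+\lambda g$. The relations
$$(G-\lambda)(u_k,v_k)=(u_{k-1},v_{k-1}),$$
with all terms of negative index equal to zero, are equivalent to
$$v_k=\lambda u_k+u_{k-1},\qquad P(\lambda)u_k+P'(\lambda)u_{k-1}+\tfrac12P''(\lambda)u_{k-2}=0 .$$
So the Jordan chains of $G$ correspond bijectively to those of $P$.

Fix a bounded extension operator $E:H^{1/2}(\Gamma)\to H^1(\Omega)$, and write $P(-s)$ in block form on $H^1_0(\Omega)\oplus EH^{1/2}(\Gamma)$. The first diagonal block is invertible by \eqref{2.1}, and its Schur complement is $C(s)$. Thus $P(-s)$ and $I\oplus C(s)$ differ by invertible holomorphic factors. The last assertion is the logarithmic residue theorem of \cite{GS}.
\end{proof}

For real $s>0$ we have
$$(\nc(s)f,f)=\min\{e[u]+s^2m[u]:\ u|_\Gamma=f\}.$$
So $C(s)$ defines a self-adjoint operator in $L^2(\Gamma;\C^d)$ which is bounded below and has compact resolvent. Its eigenvalues $\mu_1(s)\le\mu_2(s)\le\dots$ are continuous in $s$ by the min-max principle. Since $\pa_sK(s)f\in H^1_0(\Omega)$, differentiating \eqref{2.2} yields
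\begin{equation}\label{2.3}
(C'(s)f,f)=2s\,m[K(s)f]-g[f],\qquad s>0 .
\end{equation}

\section{The Dirichlet-to-Neumann operator in the elliptic region}

Let $e_{x,\xi}[U]$ and $m_x[U]$ be the forms $e$ and $m$ of $e^{i\la\xi,y\ra}U(t)$, with the coefficients frozen at $x$ and the integration taken only over $t>0$. For $U\in H^1_0(\R^+)$, Plancherel's theorem gives
\begin{equation}\label{3.1}
e_{x,\xi}[U]\ge c(x)^2\bigl(m_x[U']+|\xi|^2m_x[U]\bigr).
\end{equation}
Consequently the problem defining $Z$ is uniquely solvable whenever
$$s^2+c(x)^2|\xi|^2\notin(-\infty,0].$$
On this set $Z$ is smooth, holomorphic in $s$, and positively homogeneous of degree one in $(\xi,s)$. If $U$ is the solution with $U(0)=f$, then
\begin{equation}\label{3.2}
\la Z(x,\xi,s)f,f\ra=e_{x,\xi}[U]+s^2m_x[U].
\end{equation}
For real $s$ this solution minimises the right-hand side under the constraint $U(0)=f$, and $\la\pa_sZf,f\ra=2s\,m_x[U]$.

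As in \eqref{2.1}, formula \eqref{3.2} shows that $Z$ is invertible for $\re s>0$. Also $Z(x,\xi,0)>0$ for $\xi\ne0$, because a field without strain is a rigid motion and cannot decay in $t$. By homogeneity, for $z$ in a compact subset of $\{\re z>0\}$,
\begin{equation}\label{3.3}
\|Z(x,\xi,z)^{-1}\|\le C(1+|\xi|)^{-1}.
\end{equation}
Roots in such a compact set therefore occur only for bounded $\xi$, which shows that $\Sigma$ is closed. In the same way $Z(x,\xi,1)-\gamma(x)>0$ for large $\xi$, so $W<\infty$.

Let $\Psi^k_h$ be the class of classical $h$-pseudodifferential operators of order $k$ on $\Gamma$ with matrix symbols; see \cite{DS}, \cite{Z}. Fix $z$ with $\re z>0$. The matrix $A(x,\zeta)+\tau^2z^2\rho$ is invertible for real $(\zeta,\tau)\ne0$. By \eqref{3.1}, the corresponding Dirichlet problem on the half-line is uniquely solvable for $(\xi,\tau)\neq0$. Thus the Dirichlet problem for $L+\tau^2z^2\rho$ is elliptic with parameter $\tau$ in the sense of \cite{AV}.

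For such a problem, the composition of the solution operator with a differential boundary operator is a classical pseudodifferential operator with parameter, whose principal symbol is given by the problem on the half-line \cite[Chapters 2, 3]{Gr}. The construction takes place near $\Gamma$, and \eqref{2.1} controls its error also when $\Omega$ is unbounded. With $\tau=1/h$, this standard result reads as follows.

\begin{prop}\label{p3}
Locally uniformly in $\re z>0$, the operator $C_h(z)=hC(z/h)$ belongs to $\Psi^1_h$, and
$$C_h(z)-Op_h\bigl(p(\cdot,\cdot,z)\bigr)\in h\Psi^0_h,\qquad p(x,\xi,z)=Z(x,\xi,z)-z\gamma(x).$$
\end{prop}

We now turn to an isotropic point $x$. Its Lam\'e constants are $\mu_*=\rho c_s^2$ and $\lambda_*=\rho(c_p^2-2c_s^2)$. Take the coordinate $y_1$ along $\xi$ and $y_2=t$.

\begin{prop}\label{p3b}
At an isotropic point, with $\gamma$ of the form given in Corollary \ref{c1}, we have $\det p(x,\xi,z)=F(z)$ for $|\xi|=1$. For general $\gamma$, condition \eqref{1.3} implies $W>0$.
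\end{prop}

\begin{proof}
Let $|\xi|=1$. The $d-2$ components orthogonal to the $(y_1,y_2)$-plane are multiples of $e^{iy_1-bt}$, and $Z=\mu_*b$ on them. In the plane, the decaying solutions are
$$\alpha\nabla e^{iy_1-at}+\beta(\pa_2,-\pa_1)e^{iy_1-bt}.$$
Their displacement and traction at $y=0$ are
$$(i\alpha-b\beta,\ -a\alpha-i\beta)\quad\text{and}\quad-\mu_*\bigl(-2ia\alpha+(b^2+1)\beta,\ (b^2+1)\alpha+2ib\beta\bigr).$$
We have $ab\ne1$, since $a^2b^2=1$ only for $z^2=0$ or $z^2=-c_s^2-c_p^2$. Eliminating $\alpha,\beta$ and using $\mu_*(b^2-1)=\rho z^2$, we find that this block of $Z$ is
$$\begin{pmatrix}aw&i(w-2\mu_*)\\-i(w-2\mu_*)&bw\end{pmatrix}.$$
This proves the first assertion.

For the second one let $k=|\xi|$. The energy density of a field in the plane is
$$\lambda_*|ikU_1+U_2'|^2+2\mu_*\bigl(k^2|U_1|^2+|U_2'|^2\bigr)+\mu_*|U_1'+ikU_2|^2 .$$
Use the trial function $U=(e^{-t/c_s},\pm ie^{-t/c_p})$, with $f=(1,\pm i)$. Then $\la Z_0f,f\ra=\rho(c_s+c_p)$, and the minimum property gives
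$$\la Z(x,\xi,1)f,f\ra\le\rho(c_s+c_p)\pm2k\rho c_s(2c_s-c_p)+\tfrac12k^2\rho c_sc_p(c_s+c_p).$$
The minimum of the right-hand side over $k\ge0$ and the two signs is $\theta\la Z_0f,f\ra$. Under \eqref{1.3}, the matrix $p(x,\xi,1)$ thus has a negative eigenvalue at one point of $T^*\Gamma$, and hence on an open set.
\end{proof}

\section{Properties of the operator $C(s)$}

Set $a_\nu[f]=\int_\Gamma\la A_\nu f,f\ra\,dS$. The next estimate holds without any restriction on $\im s$.

\begin{prop}\label{p4}
For every $\ep>0$ there is $C_\ep$ such that for $\re s\ge C_\ep$ and $f\in H^{1/2}(\Gamma)$,
\begin{equation}\label{4.1}
2\re s\;m[K(s)f]\le(5+\ep)\,c_0^{-1}a_\nu[f].
\end{equation}
The solution $U$ in \eqref{3.2} satisfies, for all $\re s>0$,
\begin{equation}\label{4.2}
2\re s\;m_x[U]\le5c_0^{-1}\la A_\nu(x)f,f\ra .
\end{equation}
\end{prop}

\begin{proof}
Write $\sigma=\re s$ and $u=K(s)f$. Denote by $(\cdot,\cdot)_\rho$ and $\|\cdot\|_\rho$ the scalar product and the norm of $L^2(\Omega,\rho\,dx)$. We may assume $\sigma\ge1$ and normalise $f\neq0$ so that $\|u\|_\rho=\sigma$.

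Let $v\in H^2\cap H^1_0$ solve $(L+\bar s^2\rho)v=\rho u$. Since $v$ vanishes on $\Gamma$, we have $Tv=A_\nu\pa_\nu v$, and Green's formula gives $m[u]=-\int_\Gamma\la f,A_\nu\pa_\nu v\ra\,dS$. Hence
\begin{equation}\label{4.3}
\sigma^4\le a_\nu[f]\;a_\nu[\pa_\nu v].
\end{equation}

Put $\alpha=|s|\,\|v\|_\rho$ and $\beta=e[v]^{1/2}$. Formula \eqref{2.1}, with $\bar s$ in place of $s$, yields $\alpha^2+\beta^2\le\alpha$. So we can write $\alpha=(1+\cos\vartheta)/2$ with $0\le\vartheta\le\pi$, and then $\beta\le(\sin\vartheta)/2$. It follows that
\begin{equation}\label{4.4}
\alpha\le1,\qquad\beta\le\tfrac12,\qquad(1+2\alpha)\beta\le\sin\vartheta+\tfrac14\sin2\vartheta\le\tfrac54 .
\end{equation}
For $\delta>0$ the form $(1+\delta)e[v]-c_0^2\|\nabla v\|_\rho^2$ is uniformly strongly elliptic. G\aa rding's inequality in $H^1_0(\Omega)$ therefore gives
\begin{equation}\label{4.5}
c_0\|\nabla v\|_\rho\le(1+\delta)\beta+C_\delta|s|^{-1}.
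\end{equation}
In particular $\|\nabla v\|_\rho=\oc(1)$.

Let $Y$ be a smooth real vector field with compact support in $\overline\Omega$, such that $|Y|\le1$ and $Y=\nu$ on $\Gamma$. On $\Gamma$ the energy density of $v$ equals $\la A_\nu\pa_\nu v,\pa_\nu v\ra$. Two integrations by parts give the Rellich identity
$$2\re\int_\Omega\la Lv,Yv\ra\,dx=a_\nu[\pa_\nu v]-2a_\nu[\pa_\nu v]+\oc(\|\nabla v\|_\rho^2).$$
Using the equation for $v$, we obtain
$$a_\nu[\pa_\nu v]=-2\re(u,Yv)_\rho+2\re\bigl(\bar s^2(v,Yv)_\rho\bigr)+\oc(1).$$
One more integration by parts shows that $\re(v,Yv)_\rho=\oc(\|v\|_\rho^2)=\oc(|s|^{-2})$. So the real part of $\bar s^2$ contributes only $\oc(1)$. Since $|\im s^2|\le2\sigma|s|$, we deduce
$$a_\nu[\pa_\nu v]\le2\sigma(1+2\alpha)\|\nabla v\|_\rho+\oc(1)\le\frac{5(1+\delta)\sigma}{2c_0}+\oc_\delta(1),$$
where the last step uses \eqref{4.4} and \eqref{4.5}. Take $\delta=\ep/10$ and then $\sigma$ large. By \eqref{4.3} we get $2\sigma^3\le(5+\ep)c_0^{-1}a_\nu[f]$, which is \eqref{4.1}.

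For \eqref{4.2}, repeat the argument for fields $e^{i\la\xi,y\ra}V(t)$, integrating only in $t$ and taking the constant field $Y=\nu(x)$. The coefficients are now constant. Hence the Rellich identity has no remainder and $\re(V,YV)_\rho=0$. Inequality \eqref{3.1} replaces \eqref{4.5} by $c_0\|V'\|_\rho\le\beta$. All error terms disappear, and \eqref{4.2} follows for every $\sigma>0$.
\end{proof}

We need two known results. Let $Q_h\in\Psi^1_h$ be self-adjoint, with Hermitian principal symbol $q$ satisfying $q\ge|\xi|/C$ for large $\xi$.

\smallskip\noindent
(a) For $\psi\in C_0^\infty(\R)$ we have $(2\pi h)^n\tr\psi(Q_h)\to\int\tr\psi(q)\,dx\,d\xi$; see \cite[Chapters 8, 9]{DS}, \cite[Chapter 14]{Z}.

\smallskip\noindent
(b) Suppose that $q$ is microhyperbolic at energy $0$. This means that at each point of $T^*\Gamma$ some directional derivative of $q$ is positive definite on $\ker q$. Then the number of negative eigenvalues of $Q_h$ and the number of non-positive ones both equal
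$$(2\pi h)^{-n}\int_{T^*\Gamma}\kappa(q)\,dx\,d\xi+\oc(h^{1-n}).$$
This is Ivrii's theorem \cite[Chapter 4]{I}; see also \cite[Chapter 12]{DS}. It allows the eigenvalues of $q$ to cross.

\begin{proof}[Proof of Theorem \ref{t1}]
By the hypothesis, the compactness of $\Gamma$ and \eqref{4.1}, there are $\ep,C_0>0$ such that
\begin{equation}\label{4.6}
2\re s\;m[K(s)f]-g[f]\le-\ep\|f\|^2_{L^2(\Gamma)},\qquad\re s\ge C_0 .
\end{equation}
By \eqref{2.2}, $\im(C(s)f,f)$ is the left-hand side of \eqref{4.6} multiplied by $\im s$. So $C(s)$ is injective at every non-real point of this half-plane, and the eigenvalues there are real.

For real $s\ge C_0$, formulas \eqref{2.3} and \eqref{4.6} give $C'(s)\le-\ep$. If $C(s)f_0=0$ and $C(s)f_1+C'(s)f_0=0$, then $(C'(s)f_0,f_0)=0$, so $f_0=0$. There are thus no Jordan chains of length two, and the eigenvalues are semisimple by Proposition \ref{p2}.

The inequality $C'(s)\le-\ep$ also shows that each $\mu_k$ is strictly decreasing on $[C_0,\infty)$. It vanishes in $[C_0,r]$, and then exactly once, if and only if $\mu_k(r)\le0\le\mu_k(C_0)$. Therefore the left-hand side of \eqref{1.2} equals
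\begin{equation}\label{4.7}
\sharp\{k:\ \mu_k(r)\le0\}-\kappa(C(C_0)).
\end{equation}

Take $h=1/r$, $Q_h=C_h(1)$ and $q=p(\cdot,\cdot,1)$. By \eqref{4.2},
$$\pa_zp(x,\xi,1)\le5c_0^{-1}A_\nu(x)-\gamma(x)<0 .$$
Euler's identity gives $\xi\cdot\pa_\xi q=q-\pa_zp(x,\xi,1)$, which is positive definite on $\ker q$. So (b) applies, and \eqref{4.7} yields \eqref{1.2}.

Finally, $A_\nu\ge\rho c_0^2$ implies $Z_0\le c_0^{-1}A_\nu<\gamma$. Hence $q<0$ near $\xi=0$, and $W>0$.
\end{proof}

We next check that the remainder in \eqref{1.2} cannot be $o(r^{d-2})$. For $d=2$ this is clear, since the counting function has integer jumps.

For $d\ge3$ take a ball, a homogeneous isotropic medium and a constant scalar $\gamma$. Then $C(s)$ commutes with the action of $O(d)$ on $L^2(\Gamma;\C^d)=\bigoplus_l\mathcal H_l\otimes\C^d$, where $\mathcal H_l$ is the space of spherical harmonics of degree $l$. Every irreducible component of $\mathcal H_l\otimes\C^d$ has dimension at least $d^{-1}\dim\mathcal H_l$. For small $\delta>0$, the components of dimension less than $\delta r^{d-2}$ therefore span a space of dimension less than $Wr^{d-1}/2$. So for large $r$ the negative subspace of $C(r)$ contains an irreducible representation of dimension at least $\delta r^{d-2}$, and this representation is absent from the negative subspace of $C(C_0)$. It must occur in $\ker C(s)$ for some $s\le r$. Thus the counting function has jumps of size at least $\delta s^{d-2}$ along a sequence $s\to\infty$.

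\begin{proof}[Proof of Theorem \ref{t3}]
Every $\mu_k$ with $\mu_k(r)<0\le\mu_k(1)$ vanishes somewhere in $[1,r]$. By Proposition \ref{p2}, $G$ has at least $\kappa(C(r))-\kappa(C(1))$ eigenvalues in $[-r,-1]$.

If $\psi\in C_0^\infty((-\infty,0))$ and $0\le\psi\le1$, then $\kappa(C(r))\ge\tr\psi(C_{1/r}(1))$. Apply (a), and let $\psi$ increase to the indicator function of $(-\infty,0)$. This gives $\liminf r^{-n}\kappa(C(r))\ge W$. The assertion about \eqref{1.3} was proved in Proposition \ref{p3b}.
\end{proof}

\section{Relation between the zeros of $C_h(z)$ and those of its symbol}

Let $S$ be admissible. Choose a slightly larger open sector $S'$, containing the sides of $S$ and with its own sides in $\{\re z>0\}$, such that $\overline{S'}\setminus S$ contains no root. Put
$$V=S'\cap\{1/4<|z|<2\}.$$

By \eqref{3.3} there is $R$ such that $\|z\gamma\|\,\|Z^{-1}\|\le1/2$ for $|\xi|\ge R$ and $z\in\overline V$. Take $\chi\in C_0^\infty(\R;[0,1])$ equal to $1$ on $[0,R^2]$. The operator $X=\chi(-h^2\Delta_\Gamma)$, acting componentwise, belongs to $\Psi_h^{-\infty}$ and has rank $\oc(h^{-n})$. The principal symbol of
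$$\tilde C_h(z)=C_h(z)+z\gamma X$$
is $\tilde p=Z-z(1-\chi(|\xi|^2))\gamma$, which is elliptic everywhere. For small $h$, $\tilde C_h(z)$ therefore has a holomorphic inverse, uniformly bounded in $\Psi_h^{-1}$. Define
$$B_h(z)=\tilde C_h(z)^{-1}C_h(z)=I-z\tilde C_h(z)^{-1}\gamma X,\qquad u_h(z)=h^n\log|\det B_h(z)|,$$
$$u_0(z)=(2\pi)^{-n}\int_{T^*\Gamma}\log|\det(\tilde p^{-1}p)(x,\xi,z)|\,dx\,d\xi .$$
The last integrand vanishes for large $\xi$.

The function $u_0$ is subharmonic in $V$ and harmonic in $V\setminus\Sigma$. We have $\Delta u_0=2\pi\sigma_0$ in $V$, where $\sigma_0$ is the measure on $S$ given by
$$\int\psi\,d\sigma_0=(2\pi)^{-n}\int_{T^*\Gamma}\sum_j\psi(s_j(x,\xi))\,dx\,d\xi .$$
The roots are homogeneous of degree one in $\xi$. In polar coordinates $z=te^{i\phi}$ we therefore have
\begin{equation}\label{5.1}
d\sigma_0=nt^{n-1}dt\,d\eta(\phi),\qquad W_S=\int d\eta,\qquad M_S=\int e^{-in\phi}d\eta(\phi),
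\end{equation}
with a finite positive measure $\eta$ of compact support in $(\phi_1,\phi_2)$.

\begin{prop}\label{p5}
Every sequence $h\to0$ has a subsequence along which $u_h$ converges in $L^1_{loc}(V)$ to a subharmonic function $u$. Each such limit satisfies $\nabla u=\nabla u_0$ in $V\setminus\Sigma$.
\end{prop}

\begin{proof}
The inequality $|\det(I+B)|\le(1+\|B\|)^{\operatorname{rank}B}$ gives $u_h\le C$ in $V$.

On a compact subset of $V\setminus\Sigma$ the symbol $p$ is elliptic everywhere. For small $h$ the operator $C_h(z)$ is invertible there, and $B_h^{-1}=I+zC_h^{-1}\gamma X$. The same inequality now gives $u_h\ge-C$ on this compact set. The first assertion follows from the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}.

On the same compact set, $B_h^{-1}\pa_zB_h$ is bounded in $\Psi_h^{-\infty}$. Its principal symbol is $(\tilde p^{-1}p)^{-1}\pa_z(\tilde p^{-1}p)$. The formula for the trace of an $h$-pseudodifferential operator gives
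$$2\pa_zu_h=h^n\tr(B_h^{-1}\pa_zB_h)=2\pa_zu_0+\oc(h).$$
Passing to the limit proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have just seen that $C(s)$ is invertible at some points. By the analytic Fredholm theorem its zeros are isolated. By Proposition \ref{p2}, the zeros of $\det B_h$ in $V$ are the points $-h\lambda_j\in V$, with the same multiplicities. Thus
$$\Delta u_h=2\pi\sigma_h\quad\text{in }V,\qquad\sigma_h=h^n\sum_j\delta_{-h\lambda_j}.$$
Let $Q=S\cap\{1/2<|z|\le1\}$. For $h=1/r$ we have
\begin{equation}\label{5.2}
N_S(r)-N_S(r/2)=r^n\sigma_h(Q).
\end{equation}
The closure of $Q$ is a compact subset of $V$, so $\sigma_h(Q)$ is bounded by Proposition \ref{p5}. Summing \eqref{5.2} over dyadic values of $r$ gives $N_S(r)=\oc(r^n)$.

\smallskip
(i) Let $u$ be a limit as in Proposition \ref{p5}. The distributional gradients of the subharmonic functions $u$ and $u_0$ are locally integrable. They coincide outside the null set $\Sigma\cap V$, so $\Delta u=\Delta u_0$. This holds for every limit, and hence $\sigma_h\to\sigma_0$ weakly in $V$. By \eqref{5.1}, $\sigma_0(\pa Q)=0$. Therefore
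$$\sigma_h(Q)\to\sigma_0(Q)=(1-2^{-n})W_S,$$
and dyadic summation of \eqref{5.2} proves (i).

\smallskip
(ii) Suppose that $N_S(r_k)=o(r_k^n)$ along a sequence $r_k\to\infty$. Let $u$ be a limit along a subsequence of $h=1/r_k$. Then $u$ is harmonic in the connected set $V_1=V\cap\{|z|<1\}$. The function $v=\pa_z(u_0-u)$ satisfies $\pa_{\bar z}v=\frac\pi2\sigma_0$ in $V_1$, and it vanishes near both sides of $S$.

Put $\Phi(\phi)=\int_{(\phi_1,\phi]}e^{-in\phi'}d\eta(\phi')$, with $\Phi=0$ for $\phi\le\phi_1$. Since $\pa_{\bar z}=\frac12e^{i\phi}(\pa_t+it^{-1}\pa_\phi)$, formula \eqref{5.1} gives
$$\pa_{\bar z}\bigl(z^{n-1}\Phi(\arg z)\bigr)=\frac{i}{2n}\,\sigma_0 .$$
Consequently $v+i\pi nz^{n-1}\Phi(\arg z)$ is holomorphic in $V_1$. It vanishes near $\arg z=\phi_1$, hence identically. Near $\arg z=\phi_2$ it equals $i\pi nM_Sz^{n-1}$. So $M_S=0$, which proves the first statement of (ii).

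If $S$ contains a root, then by Rouch\'e's theorem it contains one for all $(x,\xi)$ in an open set, and $\eta\ne0$. If moreover $\phi_2-\phi_1\le\pi/n$, the numbers $e^{-in\phi}$ with $\phi_1<\phi<\phi_2$ lie in an open half-plane whose boundary passes through $0$. Hence $M_S\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The assumptions on $\gamma_\nu$ and $\gamma_\tau$ say that $Z_0-\gamma$ is invertible. So there are no roots with $\xi=0$, and none in $\overline S$ with $|\xi|/|s|$ small. Since $Z(x,\xi,0)>0$, there are none with $|s|/|\xi|$ small either.

By Proposition \ref{p3b}, the roots in $\overline S$ are therefore $z_j|\xi|$, where $z_j$ runs over the finitely many zeros of $F$ in $S$. Thus $S$ is admissible and $\Sigma\cap S$ is a finite union of rays. The set $\{(x,\xi):\ |z_j||\xi|\le1\}$ has volume $\omega_n|\Gamma|\,|z_j|^{-n}$, and Theorem \ref{t2}(i) completes the proof.
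\end{proof}

\end{document}
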